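\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\Ax}{A^\times}
\newcommand{\pinf}{{\pmb\infty}}
\newcommand{\pz}{{\pmb 0}}
\newcommand{\pa}{{\pmb a}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of an exact sequence for the third homology of \texorpdfstring{$\SL_2$}{SL2}}
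\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a universal $\GE_2$-ring in which $-1$ is a square and $\pm1$ are the only square roots of $1$.
Under a hypothesis on the homology of the upper triangular group, Mirzaii and Torres P\'erez proved that
\[
H_3(\SM_2(A),\z)\to H_3(\SL_2(A),\z)\to \RB(A)\to 0
\]
is exact and that $H_3(\SL_2(A),\SM_2(A);\z)\simeq\RP_1(A)$. Here $\SM_2(A)$ is the monomial subgroup,
$\RB(A)$ is the refined Bloch group and $\RP_1(A)$ is the refined scissors congruence group. We derive both
statements from one identity in the bar complex and long exact homology sequences. The proof uses no spectral
sequence, and it also determines the kernel of the map to $\RB(A)$ when the homological hypothesis fails.
\end{abstract}

\maketitle

The third homology of $\SL_2$ is closely tied to algebraic $K_3$ and to hyperbolic scissors congruences
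\cite{DS}, \cite{Suslin}. It is usually approached through configurations of points on the projective line.
In this way Suslin showed that, for an infinite field $F$, the quotient of $H_3(\GL_2(F),\z)$ by the classes
coming from monomial matrices is the Bloch group of $F$ \cite{Suslin}. For $\SL_2$ over a commutative ring $A$,
the place of the Bloch group is taken by Hutchinson's refined Bloch group $\RB(A)$, a subgroup of the refined
scissors congruence group $\RP_1(A)$ \cite{H13}, \cite{CH}.

Write $T(A)$, $B(A)$ and $\SM_2(A)$ for the diagonal, upper triangular and monomial subgroups of $\SL_2(A)$,
and consider the following conditions:
\begin{itemize}
\item[(i)] the complex of unimodular vectors of $A^2$ is exact in dimension $<2$ (this holds for every
universal $\GE_2$-ring);
\item[(ii)] $\mu_2(A)=\{\pm1\}$ and $-1\in(\Ax)^2$;
\item[(iii)] the inclusion induces an isomorphism $H_n(T(A),\z)\simeq H_n(B(A),\z)$ for $n=2,3$.
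\end{itemize}
The main theorem of Mirzaii and Torres P\'erez \cite[Theorem 6.6]{MT} says that under these conditions
\begin{equation}\label{main}
H_3(\SM_2(A),\z)\to H_3(\SL_2(A),\z)\to \RB(A)\to 0
\end{equation}
is exact. They also obtained an isomorphism \cite[Theorem 8.2]{MT}
\begin{equation}\label{rel}
H_3(\SL_2(A),\SM_2(A);\z)\simeq\RP_1(A).
\end{equation}
Their proof compares spectral sequences for $\SM_2(A)$ and $\SL_2(A)$. It involves chain-level computations of
second differentials, the low-dimensional homology of $\SM_2(A)$, and relations among auxiliary classes $\chi_a$
and $\psi_1(a)$. A third spectral sequence is used for \eqref{rel}. Torres P\'erez \cite{TP} recently returned
to the subject with the same two spectral sequences and auxiliary classes. He isolated the equality of two
subgroups of an $E^2$-term as a sufficient condition for \eqref{main}, and showed that the case $n=2$ of (iii) is
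not needed for it. He also treated certain rings in which $-1$ is not a square. We do not consider such rings here.

In this article we give a short proof of \eqref{main} and \eqref{rel}. Assuming only (i) and (ii), we show that
\begin{equation}\label{general}
H_3(B(A),\z)\oplus H_3(\SM_2(A),\z)\to H_3(\SL_2(A),\z)\to \RB(A)\to 0
\end{equation}
is exact (Theorem~\ref{thm:main}). Under (iii) the first summand is redundant, which gives \eqref{main}.

The proof rests on the following observation. The antidiagonal matrices generate $\SM_2(A)$. Each of them has
square $-1$ and exchanges the points $\pinf$ and $\pz$, and when $-1$ is a square each of them also fixes a third
point. The boundary of a single $2$-chain then matches generators of $H_1(\SM_2(A),\z)$, one by one, with
generators of the first homology of the stabilizers of triples (Lemma~\ref{lem:key}). The matching is visible on
the full first homology groups, before one passes to $E^2$-terms. Two diagram chases finish the proof, and no
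second differential has to be evaluated.

Several ingredients are taken from earlier work. The monomial subcomplex of Section~\ref{sec:SM} and the relative
groups of Section~\ref{sec:rel} come from \cite{MT}. The boundary of $[s|s]$, for $s$ antidiagonal, is used in
\cite[Lemma 6.2]{MT} and \cite[Lemma 4.1]{TP}. There $s$ need not fix the third point, and the discrepancy is
recorded by the classes $\chi_a$. The chains we use occur for $\PSL_2$ in \cite[\S2]{MT2}, as terms of a larger
cycle with a different purpose, and \cite[\S1]{MT2} describes a projective refined Bloch group by connecting
homomorphisms. For fields, a related comparison with the monomial group is made in \cite[Appendix A]{Wendt}.

The article is arranged as follows. Sections \ref{sec:X} and \ref{sec:RB} recall the complex of unimodular vectors
and the groups $\RP_1(A)$ and $\RB(A)$. Section~\ref{sec:SM} contains the key lemma. We prove \eqref{general} and
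\eqref{main} in Section~\ref{sec:H3}, and \eqref{rel} in Section~\ref{sec:rel}.

\medskip
\noindent{\bf Notations.} Throughout, $A$ is a commutative ring with $1\neq0$, and
$\mu_2(A)=\{b\in A:b^2=1\}$. We abbreviate
\[
G=\SL_2(A),\qquad B=B(A),\qquad T=T(A),\qquad N=\SM_2(A),
\]
and omit the coefficients $\z$ from homology when convenient. We put
$w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and identify $a\in\Ax$ with
$\mathrm{diag}(a,a^{-1})\in T$. Thus $N=T\sqcup Tw$, $w^2=-1$ and $waw^{-1}=a^{-1}$. Since $T$ is a retract of
$B$, the map $H_n(T)\to H_n(B)$ is injective for every $n$.

\section{The complex of unimodular vectors}\label{sec:X}

A vector of $A^2$ is \emph{unimodular} if it belongs to a basis. Let $X_n$ be the free abelian group on the tuples
$(\langle v_0\rangle,\dots,\langle v_n\rangle)$ of lines spanned by unimodular vectors such that $v_k,v_l$ is a
basis of $A^2$ whenever $k\ne l$. The alternating sums of face maps $\partial_n:X_n\to X_{n-1}$ and the
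augmentation $\partial_0:X_0\to\z$ form a complex of left $G$-modules. Put $Z_n=\ker\partial_n$. Condition (i)
means that the sequences
\begin{gather}
0\to Z_0\to X_0\xrightarrow{\partial_0}\z\to0,\label{s0}\\
0\to Z_1\to X_1\xrightarrow{\partial_1}Z_0\to0,\label{s1}\\
0\to Z_2\to X_2\xrightarrow{\partial_2}Z_1\to0\label{s2}
\end{gather}
are exact. \emph{We assume {\rm (i)} from now on.} Hutchinson proved that it holds for every universal
$\GE_2$-ring in the sense of Cohn \cite[Theorems 3.3, 7.2 and Corollary 7.3]{H22}, and all local rings are of this
kind \cite[Theorem 4.1]{Cohn}.

We compute the homology of a group $K$ with coefficients in a left module $M$ from the bar complex
$C_\bullet(K,M)$. Its differential in low degrees is
\begin{equation}\label{bar}
\begin{aligned}
d([g]\otimes m)&=[\ ]\otimes(g^{-1}m-m),\\
d([g|h]\otimes m)&=[h]\otimes g^{-1}m-[gh]\otimes m+[g]\otimes m.
\end{aligned}
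\end{equation}
If $g$ fixes $m$, then $[g]\otimes m$ is a cycle, and we use the same symbol for its class. Conjugation acts
trivially on homology \cite[III.8]{Brown}, so this class equals $[kgk^{-1}]\otimes km$ for every $k\in K$.

Let $\pinf=\langle e_1\rangle$, $\pz=\langle e_2\rangle$ and $\pa=\langle e_1+ae_2\rangle$ for $a\in\Ax$.
A basis can be rescaled to have determinant $1$, so $G$ is transitive on the generators of $X_0$ and on those of
$X_1$. The stabilizers of $(\pinf)$ and $(\pinf,\pz)$ are $B$ and $T$. Every generator of $X_2$ lies in the orbit
of some $(\pinf,\pz,\pa)$, whose stabilizer is the central subgroup $\mu_2(A)$. By Shapiro's lemma
\cite[III.6]{Brown},
\[
H_n(G,X_0)=H_n(B),\qquad H_n(G,X_1)=H_n(T),
\]
and $H_1(G,X_2)$ is generated by the classes $[b]\otimes(\pinf,\pz,\pa)$ with $b\in\mu_2(A)$ and $a\in\Ax$.
The map $H_n(B)\to H_n(G)$ induced by $\partial_0$ is the one induced by inclusion. We set
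\[
m_a:=\partial_2(\pinf,\pz,\pa)=(\pz,\pa)-(\pinf,\pa)+(\pinf,\pz)\in Z_1.
\]

\section{The refined Bloch group}\label{sec:RB}

The sequences \eqref{s0}--\eqref{s2} have connecting homomorphisms
\[
H_3(G)\xrightarrow{\ \delta_0\ }H_2(G,Z_0)\xrightarrow{\ \delta_1\ }H_1(G,Z_1)\xrightarrow{\ \delta_2\ }H_0(G,Z_2).
\]
The \emph{refined scissors congruence group} is
\[
\RP_1(A):=\ker\big(H_0(G,Z_2)\to H_0(G,X_2)\big)=\im\delta_2.
\]
The kernel of $\delta_2$ is the image of $H_1(G,X_2)$. Therefore
\begin{equation}\label{ker}
\ker\delta_2=\big\langle\, [b]\otimes m_a\ :\ b\in\mu_2(A),\ a\in\Ax\,\big\rangle.
\end{equation}

The following standard fact is needed to define $\RB(A)$.

\begin{lem}\label{lem:onto}
The map $\varphi:=\delta_2\delta_1:H_2(G,Z_0)\to\RP_1(A)$ is surjective.
\end{lem}

\begin{proof}
The image of $\delta_1$ is the kernel of $j:H_1(G,Z_1)\to H_1(G,X_1)=T$. The map $T\to H_1(B)$ induced by
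$\partial_1$ sends $t$ to
\[
[t]\otimes(\pz)-[t]\otimes(\pinf)=[wtw^{-1}]\otimes(\pinf)-[t]\otimes(\pinf),
\]
which is the class of $t^{-2}$. It vanishes on $\im j$, so $\im j\subseteq\mu_2(A)$. Given $u\in H_1(G,Z_1)$, put
$b=j(u)$. Since $b$ is central, $j([b]\otimes m_1)=bb^{-1}b=b$. Hence $u-[b]\otimes m_1$ lies in $\im\delta_1$,
and by \eqref{ker} it has the same image under $\delta_2$ as $u$.
\end{proof}

Let $\rho:H_2(G,Z_0)\to H_2(G,X_0)=H_2(B)$ be induced by inclusion. It induces
\[
\lambda_1:\RP_1(A)\to H_2(B)/\rho(\ker\varphi),\qquad \varphi(v)\mapsto\rho(v),
\]
and the \emph{refined Bloch group} is $\RB(A):=\ker\lambda_1=\varphi(\ker\rho)$. Since $\ker\rho=\im\delta_0$,
we get a natural surjection
\begin{equation}\label{beta}
\beta:=\varphi\delta_0:H_3(G)\twoheadrightarrow\RB(A).
\end{equation}

\begin{rem}\label{rem:def}
These are the definitions of \cite[\S4]{MT} in different notation. The spectral sequence used there has columns
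$H_*(G,X_0)$, $H_*(G,X_1)$ and $H_*(G,Z_1)$. By its construction, $E^2_{2,1}=\ker j=\im\delta_1$, the edge map
$H_3(G)\to E^2_{2,1}$ is $\pm\delta_1\delta_0$, and $d^2_{2,1}\delta_1=\pm\rho$. (There is no indeterminacy in the
last formula, because inversion acts trivially on $H_2(T)$.) Thus $\lambda_1$ is, up to sign, the map induced by
$d^2_{2,1}$ on the quotient $\RP_1(A)$ of $E^2_{2,1}$. In \cite{MT} the subgroup $\rho(\ker\varphi)$ appears as
$\Ax\wedge\mu_2(A)$. Our proof does not use its value, but we confirm it in Proposition~\ref{prp:target}.
\end{rem}

\section{The first homology of \texorpdfstring{$\SM_2$}{SM2}}\label{sec:SM}

Put $y=(\pinf,\pz)+(\pz,\pinf)$. The tuples involving only $\pinf$ and $\pz$ span $N$-submodules
$\hat X_0\subseteq X_0$ and $\hat X_1\subseteq X_1$. They fit into exact subsequences
\begin{equation}\label{hat}
0\to\hat Z_0\to\hat X_0\to\z\to0,\qquad 0\to\hat Z_1\to\hat X_1\to\hat Z_0\to0
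\end{equation}
of \eqref{s0} and \eqref{s1}, where $\hat Z_0$ is generated by $(\pz)-(\pinf)$ and $\hat Z_1=\z y$ is a trivial
$N$-module. The group $N$ permutes the two generators of $\hat X_0$, and those of $\hat X_1$, transitively with
stabilizer $T$. So Shapiro's lemma gives, for every $n$:
\begin{itemize}
\item[(a)] $H_n(N,\hat X_1)\to H_n(G,X_1)$ is an isomorphism;
\item[(b)] $H_n(N,\hat X_0)\to H_n(G,X_0)$ is the injection $H_n(T)\to H_n(B)$.
\end{itemize}
The inclusion $\hat Z_1\subseteq Z_1$ induces a homomorphism
\[
\alpha:H_1(N)=H_1(N,\hat Z_1)\to H_1(G,Z_1),\qquad [g]\mapsto[g]\otimes y.
\]

\begin{lem}\label{lem:key}
If $A$ satisfies {\rm (ii)}, then $\im\alpha=\ker\delta_2$.
\end{lem}

\begin{proof}
Choose $i\in A$ with $i^2=-1$. The elements of $N\setminus T$ are the matrices
\[
s_a=\begin{pmatrix}0&ia^{-1}\\ ia&0\end{pmatrix},\qquad a\in\Ax.
\]
They generate $N$, so the classes $[s_a]\otimes y$ generate $\im\alpha$. By \eqref{ker}, the classes
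$[-1]\otimes m_a$ generate $\ker\delta_2$.

The matrix $s_a$ exchanges $\pinf$ and $\pz$. It fixes $\pa$, because $s_a(e_1+ae_2)=i(e_1+ae_2)$. Hence
$m_a+s_a^{-1}m_a=y$. Since $s_a^2=-1$, formula \eqref{bar} gives
\[
d([s_a|s_a]\otimes m_a)=[s_a]\otimes y-[-1]\otimes m_a
\]
in $C_\bullet(G,Z_1)$. So the two families of generators coincide in $H_1(G,Z_1)$.
\end{proof}

\section{The third homology of \texorpdfstring{$\SL_2$}{SL2}}\label{sec:H3}

We use the following diagram chase twice.

\begin{lem}\label{lem:chase}
Consider a commutative diagram of abelian groups with exact rows
\[
\begin{tikzcd}
 & Q'\ar[r]\ar[d,"q"] & R'\ar[r]\ar[d,"r"] & S'\ar[d,hook]\\
P\ar[r,"f"] & Q\ar[r,"g"] & R\ar[r] & S
\end{tikzcd}
\]
in which $S'\to S$ is injective. Then $g^{-1}(\im r)=\im f+\im q$.
\end{lem}

\begin{proof}
Suppose that $g(x)=r(z)$. Then $z$ maps to zero in $S$, hence in $S'$, so it is the image of some $x'\in Q'$.
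Now $x-q(x')\in\ker g=\im f$. The other inclusion is clear.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ satisfy {\rm (i)} and {\rm (ii)}. Then the sequence
\[
H_3(B(A),\z)\oplus H_3(\SM_2(A),\z)\to H_3(\SL_2(A),\z)\xrightarrow{\ \beta\ }\RB(A)\to0
\]
is exact. If moreover $H_3(T(A),\z)\to H_3(B(A),\z)$ is surjective, in particular if {\rm (iii)} holds, then
\[
H_3(\SM_2(A),\z)\to H_3(\SL_2(A),\z)\xrightarrow{\ \beta\ }\RB(A)\to0
\]
is exact.
\end{thm}

\begin{proof}
By \eqref{beta} we only have to find $\ker\beta$. From \eqref{s1}, \eqref{hat} and (a) we obtain the commutative
diagram with exact rows
\[
\begin{tikzcd}[column sep=1.8em]
H_2(N,\hat X_1)\ar[r]\ar[d,"\simeq"] & H_2(N,\hat Z_0)\ar[r]\ar[d,"\iota"] &
H_1(N,\hat Z_1)\ar[r]\ar[d,"\alpha"] & H_1(N,\hat X_1)\ar[d,"\simeq"]\\
H_2(G,X_1)\ar[r] & H_2(G,Z_0)\ar[r,"\delta_1"] & H_1(G,Z_1)\ar[r] & H_1(G,X_1).
\end{tikzcd}
\]
The left square shows that the image of $H_2(G,X_1)$ lies in $\im\iota$. So Lemmas \ref{lem:key} and
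\ref{lem:chase} give
\begin{equation}\label{kerphi}
\ker\varphi=\delta_1^{-1}(\im\alpha)=\im\iota.
\end{equation}
From \eqref{s0}, \eqref{hat} and (b) we obtain the commutative diagram with exact rows
\begin{equation}\label{second}
\begin{tikzcd}[column sep=1.8em]
 & H_3(N)\ar[r]\ar[d] & H_2(N,\hat Z_0)\ar[r]\ar[d,"\iota"] & H_2(T)\ar[d,hook]\\
H_3(B)\ar[r] & H_3(G)\ar[r,"\delta_0"] & H_2(G,Z_0)\ar[r,"\rho"] & H_2(B).
\end{tikzcd}
\end{equation}
By \eqref{kerphi} and Lemma~\ref{lem:chase}, $\ker\beta=\delta_0^{-1}(\im\iota)$ is the sum of the images of
$H_3(B)$ and $H_3(N)$. This proves the first claim. If $H_3(T)\to H_3(B)$ is surjective, then the image of $H_3(B)$
lies in that of $H_3(N)$, because $T\subseteq N$. This proves the second.
\end{proof}

\begin{exa}
The summand $H_3(B)$ cannot be dropped in general, even for fields. The field $\F_5$ satisfies (i) and (ii). Here
$G$ is the binary icosahedral group, so $H_3(G)\simeq\z/120$. As $B$ has index $6$, the transfer shows that the image
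of $H_3(B)$ contains an element of order $5$. This element lies in $\ker\beta$, but it does not come from $N$, which
has order $8$. So some hypothesis such as (iii) is necessary for \eqref{main}.
\end{exa}

We now make the target of $\lambda_1$ explicit, as promised in Remark~\ref{rem:def}. Recall that
$H_2(T)=\Ax\wedge\Ax$, where $a\wedge b$ is the class of $[a|b]-[b|a]$ \cite[V.6]{Brown}.

\begin{prp}\label{prp:target}
If $A$ satisfies {\rm (i)} and {\rm (ii)}, then $\rho(\ker\varphi)=\Ax\wedge\mu_2(A)$.
\end{prp}

\begin{proof}
By \eqref{kerphi} and \eqref{second}, $\rho(\ker\varphi)$ is the image of $H_2(N,\hat Z_0)\to H_2(T)$. This is the
kernel $L$ of $H_2(T)\to H_2(N)$.

Since $-1$ is central, $g\mapsto[g|{-1}]-[{-1}|g]$ defines a homomorphism $N\to H_2(N)$. It kills each generator
$s_a$, because $s_a$ and $-1=s_a^2$ lie in a cyclic group, whose $H_2$ is zero. Hence
$\Ax\wedge\{\pm1\}\subseteq L$.

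For the converse, let $V=\Ax/\{\pm1\}$, written additively. Let $\varepsilon:N\to\{\pm1\}$ be the character with
kernel $T$, and define $\theta:N\to V$ by $\theta(a)=\theta(aw)=\bar a$. Then
$\theta(gh)=\theta(g)+\varepsilon(g)\theta(h)$. It follows that its cup square
$[g|h]\mapsto\varepsilon(g)\,\theta(g)\otimes\theta(h)$ is a $2$-cocycle with values in the trivial module
$V\otimes V$. The resulting map $H_2(N)\to V\otimes V$ restricts on $H_2(T)$ to the composite
\[
\Ax\wedge\Ax\to V\wedge V\to V\otimes V,\qquad a\wedge b\mapsto\bar a\otimes\bar b-\bar b\otimes\bar a.
\]
The first arrow has kernel $\Ax\wedge\{\pm1\}$. The second is injective for every abelian group $V$: this is clear
for finite direct sums of cyclic groups, and it passes to direct limits. Hence $L\subseteq\Ax\wedge\{\pm1\}$.
\end{proof}

\section{The relative homology group \texorpdfstring{$H_3(\SL_2(A),\SM_2(A);\z)$}{H3(SL2,SM2)}}\label{sec:rel}

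For $M=\z,X_0,X_1,Z_0,Z_1$, let $\hat M\subseteq M$ be the corresponding $N$-module in \eqref{hat}, with
$\hat\z=\z$. As in \cite[\S7]{MT}, put
\[
\HH_n(M):=H_n\big(C_\bullet(G,M)/C_\bullet(N,\hat M)\big).
\]
Then $\HH_n(\z)=H_n(G,N;\z)$ by definition. By (a), (b) and the five lemma, $\HH_n(X_1)=0$ and
$\HH_n(X_0)\simeq H_n(B,T;\z)$.

\begin{thm}\label{thm:rel}
Let $A$ satisfy {\rm (i)} and {\rm (ii)}. Then there is an exact sequence
\[
H_3(B,T;\z)\to H_3(\SL_2(A),\SM_2(A);\z)\to\RP_1(A)\to H_2(B,T;\z).
\]
If {\rm (iii)} also holds, then $H_3(\SL_2(A),\SM_2(A);\z)\simeq\RP_1(A)$.
\end{thm}

\begin{proof}
Dividing the bar complexes of \eqref{s0} and \eqref{s1} by those of \eqref{hat} gives two short exact sequences of
complexes. The first yields the exact sequence
\[
H_3(B,T;\z)\to H_3(G,N;\z)\to\HH_2(Z_0)\to H_2(B,T;\z).
\]
The second yields $\HH_2(Z_0)\simeq\HH_1(Z_1)$. The latter group sits in the exact sequence
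\[
H_1(N,\hat Z_1)\xrightarrow{\ \alpha\ }H_1(G,Z_1)\to\HH_1(Z_1)\to H_0(N,\hat Z_1)\to H_0(G,Z_1).
\]
The last map is injective, since the generator $y$ of $H_0(N,\hat Z_1)\simeq\z$ has image $2$ in $H_0(G,X_1)=\z$.
Thus $\HH_1(Z_1)\simeq\coker\alpha$, and by Lemma~\ref{lem:key} the map $\delta_2$ identifies $\coker\alpha$ with
$\RP_1(A)$. This proves the first claim. Finally, $H_n(B,T;\z)$ is the cokernel of the injection
$H_n(T)\to H_n(B)$, so under (iii) it vanishes for $n=2,3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, New York, 1982.

\bibitem{Cohn}
P.~M. Cohn, On the structure of the $\GL_2$ of a ring, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 30 (1966), 5--53.

\bibitem{CH}
R.~C. Coronado and K.~Hutchinson, Bloch groups of rings, arXiv:2201.04996.

\bibitem{DS}
J.~L. Dupont and C.-H. Sah, Scissors congruences II, \emph{J. Pure Appl. Algebra} 25 (1982), 159--195.

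\bibitem{H13}
K.~Hutchinson, A Bloch--Wigner complex for $\SL_2$, \emph{J. K-Theory} 12 (2013), 15--68.

\bibitem{H22}
K.~Hutchinson, $\GE_2$-rings and a graph of unimodular rows, \emph{J. Pure Appl. Algebra} 226 (2022), 107074.

\bibitem{MT}
B.~Mirzaii and E.~Torres P\'erez, A refined scissors congruence group and the third homology of $\SL_2$,
arXiv:2307.08872.

\bibitem{MT2}
B.~Mirzaii and E.~Torres P\'erez, The third homology of projective special linear group of degree two,
arXiv:2401.04341.

\bibitem{Suslin}
A.~A. Suslin, $K_3$ of a field and the Bloch group, \emph{Proc. Steklov Inst. Math.} 183 (1991), 217--239.

\bibitem{TP}
E.~Torres P\'erez, Remarks on the refined scissors congruence group and the third homology of $\SL_2$,
arXiv:2608.08890.

\bibitem{Wendt}
M.~Wendt, Homology of $\SL_2$ over function fields I: parabolic subcomplexes,
\emph{J. Reine Angew. Math.} 739 (2018), 159--205.

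\end{thebibliography}

\end{document}
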